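\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\vdeg}{\operatorname{vdeg}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Property (T) for groups of polynomial transvections]{Property (T) for groups of polynomial transvections: the range of primes and the role of the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caprace and Kassabov proved that the subgroup of $\Aut(\F_p[x_1,\dots,x_n])$ generated by the $n\geq 3$ transvections $x_i\mapsto x_i+x_{i+1}^{e_i}$ has property (T) if $p>4\max e_i$. We show that for $n\geq 5$ the condition $p>\max e_i$ suffices, with at most finitely many exceptions in all, and that for $n=4$ the factor $4$ can be replaced by $1+o(1)$. For $n=3$ the factor $4$ is optimal: with all exponents equal to $e$, property (T) fails when $e<p\leq 4e-7$. We also obtain infinitely many alternating quotients whenever $p>\max e_i\geq 2$.
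\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first known Kazhdan groups with infinitely many alternating quotients were the groups $\Aut(F_n)$, $n\geq 4$. Their quotients were found by R.~Gilman~\cite{Gil}, and property (T) is due to M.~Kaluba, P.~Nowak, N.~Ozawa, D.~Kielak and M.~Nitsche~\cite{KNO,KKN,Nit}. A second family, made of tame automorphisms of polynomial rings over $\F_p$, was introduced by P.-E.~Caprace and M.~Kassabov~\cite{CK}, and a version for free algebras over operads by L.~Bartholdi and M.~Kassabov~\cite{BK}. In both constructions the characteristic has to exceed a threshold depending on the degrees of the generators. This paper examines how large it really has to be for the groups of~\cite{CK}. The answer depends on the number of variables.

\subsection{Kazhdan groups of rank at least four}

Let $p$ be a prime, let $n\geq 3$, and let $\mathbf e=(e_1,\dots,e_n)$ be a tuple of positive integers. Reading indices modulo $n$, let $\tau_i$ be the automorphism of $\F_p[x_1,\dots,x_n]$ that sends $x_i$ to $x_i+x_{i+1}^{e_i}$ and fixes the other variables. Put
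$$G=G_{\F_p,\mathbf e}=\langle\tau_1,\dots,\tau_n\rangle,\qquad e=\max_i e_i,\qquad E=e_1\cdots e_n,$$
and call $n$ the \textbf{rank}. By \cite[Theorem~1.1]{CK}, the group $G$ has property (T) if $p>4e$. A refinement for unequal exponents is given in \cite[Theorem~5.1]{CK}, and we know of no later extension of the range. On the other hand, the construction of transvections in \cite[\S6]{CK} only needs $p>e$, which makes this the natural range in which to ask for property (T).

\begin{thm}\label{thm:T}
Let $p>e$. The group $G_{\F_p,\mathbf e}$ has property (T) in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $n\geq n_0$, where $n_0$ is an absolute constant;
\item $n\geq 5$ and $p>3\cdot 10^6$;
\item $n=4$ and $p-e\geq 8p^{3/4}$.
\end{enumerate}
In particular, property (T) holds for all but finitely many of the pairs $(p,\mathbf e)$ with $n\geq 5$ and $p>e$.
\end{thm}

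The constant $n_0$ is effective, and none of the constants has been optimized. The method also applies to small parameters. For instance, $p>3e$ suffices if $n\geq 9$, and $p>2e$ suffices if $n\geq 18$ (Remark~\ref{rem:explicit}).

\subsection{The threshold in rank three}

One might now expect $p>e$ to suffice in every rank. This is false.

\begin{thm}\label{thm:notT}
Let $n=3$ and $3\leq e_i<p$ for all $i$. If
$$\sum_{i=1}^3\arccos\sqrt{\frac{e_i-2}{p-1}}\leq\pi,$$
then $G_{\F_p,\mathbf e}$ does not have property (T). In particular $G_{\F_p,(e,e,e)}$ does not have property (T) if $e<p\leq 4e-7$.
\end{thm}

Thus in rank $3$ the constant $4$ of Caprace and Kassabov cannot be lowered, while in every higher rank each constant larger than $1$ works once $p$ is large.

\subsection{Alternating quotients}

In \cite[Theorem~1.2]{CK}, infinitely many alternating quotients are obtained for $E\geq 2$ and $p\geq 3E-2$, a bound which can be exponential in the rank. We extend this to the natural range.

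\begin{thm}\label{thm:alt}
Let $n\geq 3$ and $p>e\geq 2$. For all sufficiently large primes $\ell$, the group $G_{\F_p,\mathbf e}$ maps onto the alternating group of degree
$$\frac{p^{n\ell}-p^n}{\ell\,\gcd(E-1,p-1)}.$$
\end{thm}

For example, in every rank $n\geq n_0$ the group $G_{\F_3,(2,\dots,2)}$ has property (T) and infinitely many alternating quotients.

These results fall short of a complete classification. We do not decide property (T) for the finitely many remaining pairs of rank at least $5$, nor in rank $4$ when $p\leq 4e$ and $p-e<8p^{3/4}$. In rank $3$, with equal exponents $e\geq3$, the primes $4e-5$, $4e-3$ and $4e-1$ remain open. We say nothing about $p\leq e$.

We close by comparing the methods with earlier ones. The proof in \cite{CK} applies the criteria of \cite{EJ,Kas} to the cyclic groups $\langle\tau_i\rangle$, whose representation angles become small as $e$ approaches $p$. We use instead overlapping blocks of consecutive generators, as in the martingale and finite-size methods for spin chains \cite{FNW,Kn,Nac}. The main point is that two such blocks are almost orthogonal even for $e=p-1$.

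For Theorem~\ref{thm:notT}, we map $G$ \emph{onto} a triangle of finite groups, similar to the KMS groups of \cite{CCKW} that occur in \cite{CK} as covers of $G$. This rests on a graded case of the theory of Shestakov and Umirbaev \cite{SU,Um} (see also \cite{Lam}). That theory was developed in characteristic $0$, and S.~Kuroda~\cite{Kur} has recently obtained its best known consequence, the wildness of Nagata's automorphism, for $p\geq 7$. The graded case is much easier, and we prove what we need directly. We then embed the triangle complex in a Hilbert space, one vertex star at a time. The closest precedent is the work of P.-E.~Caprace, A.~Lou\'e and A.~Thom~\cite{CLT}, who use an exhaustion by residues to obtain a partial converse to the angle criterion for buildings. Our complexes are not buildings.

\section{Preliminaries}

\subsection{The representation angle}

We refer to \cite{BHV} for property (T). Given a unitary representation and a subgroup $K$, let $P_K$ be the orthogonal projection onto the $K$-fixed vectors. For subgroups $K,L$ put
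$$\varepsilon(K,L)=\sup\|P_KP_L-P_{\langle K,L\rangle}\|,$$
the supremum being over the unitary representations of $\langle K,L\rangle$. This is the cosine of the \textbf{representation angle}. We shall use the following criterion (\cite{EJ}; see also \cite[Theorem~1.2]{Kas}): a group generated by three finite subgroups $K_1,K_2,K_3$ with $\varepsilon(K_i,K_j)<1/2$ for $i\neq j$ has property (T).

\subsection{Zeros of polynomials}

Let $V$ be a finite-dimensional vector space over $\F_p$. By the Schwartz--Zippel lemma with multiplicities~\cite{DKSS}, the order of vanishing of a non-zero polynomial of degree at most $d$, averaged over $V$, is at most $d/p$.

\begin{lem}\label{lem:subspace}
Let $\phi$ be a non-zero polynomial on $V$ of degree at most $d<p$. Let $W$ be a random subspace of $V$ on which each non-zero linear form vanishes with probability at most $\beta$. Let $x\in V$ be uniform and independent of $W$. Then $\phi$ vanishes on $x+W$ with probability at most $\frac{4d}{3p}\beta$.
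\end{lem}

\begin{proof}
Let $\mathcal A$ be this event and $\rho$ its probability. Let $s_1$ be the density of the simple zeros of $\phi$, and $s_2$ that of the set $\Sigma$ of multiple zeros. Thus $s_1+2s_2\leq d/p$. As $d<p$, on $\mathcal A$ the differential of $\phi$ at $x$ vanishes on $W$. Hence $\Pr(\mathcal A,\ x\notin\Sigma)\leq\beta s_1$.

Let $\theta$ be the density of $\Sigma$ in $x+W$. Parseval's identity gives
$$\mathbf E(\theta-s_2)^2=\sum_{\ell\neq 0}|\widehat{1_\Sigma}(\ell)|^2\Pr(\ell|_W=0)\leq\beta s_2(1-s_2).$$
Given $W$, the event $\mathcal A$ depends only on the coset $x+W$. Therefore
$$\Pr(\mathcal A,\ x\in\Sigma)=\mathbf E(1_{\mathcal A}\theta)\leq\rho s_2+\sqrt{\rho\beta s_2(1-s_2)}\leq\rho s_2+\tfrac14\rho(1-s_2)+\beta s_2 .$$
Adding the two bounds, we get $\frac34\rho(1-s_2)\leq\beta(s_1+s_2)\leq\beta\frac dp(1-s_2)$.
\end{proof}

\begin{lem}\label{lem:rank}
Consider a family of polynomials on $V$ of degree at most $d$. The set of their common zeros at which their differentials span a space of dimension at least $r$ has density at most $(d/p)^r$.
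\end{lem}

\begin{proof}
Choose $r$ linear combinations of the polynomials, with coefficients in $\overline{\F_p}$, whose differentials are independent at every point of this finite set. The set then lies on the components of codimension $r$ of their zero locus. By B\'ezout's theorem these have total degree at most $d^r$. Finally, an affine variety over $\overline{\F_p}$ of dimension $D$ and degree $\delta$ has at most $\delta p^D$ points with coordinates in $\F_p$, see~\cite{LR}.
\end{proof}

\section{Bounding representation angles for triangular groups}\label{sec:angles}

Fix $e<p$. In this section we consider variables $x_0,\dots,x_k$, exponents $1\leq e_j\leq e$ and transvections $\tau_j\colon x_j\mapsto x_j+x_{j+1}^{e_j}$ for $0\leq j<k$. For an interval $I$ of indices, put $U_I=\langle\tau_j : j\in I\rangle$ and $P_I=P_{U_I}$. Up to renumbering, this describes any $k\leq n-1$ cyclically consecutive generators of $G$.

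Give $x_j$ the weight $w_j$, where $w_k=1$ and $w_j=e_jw_{j+1}$. Let $M_j$ be the part of weight $w_j$ of $\F_p[x_{j+1},\dots,x_k]$, and let $M_j^d$ be the span of the products of $d$ elements of $M_j$. Each weight divides the preceding ones. So a monomial of weight $dw_j$ in $x_{j+1},\dots,x_k$, with its factors listed by decreasing weight, splits into $d$ consecutive pieces of weight $w_j$. Hence $M_j^d$ is the whole part of weight $dw_j$. Since $e_{j-1}<p$, polarization gives
\begin{equation}\label{eq:span}
M_{j-1}=\bigoplus_{i}x_j^{e_{j-1}-i}M_j^i=\mathrm{span}\{(x_j+g)^{e_{j-1}} : g\in M_j\}.
\end{equation}
By downward induction, $U_{[j,k-1]}=M_j\rtimes U_{[j+1,k-1]}$ is the finite group of all substitutions $x_i\mapsto x_i+g_i$ with $g_i\in M_i$ for $i\geq j$.

A uniform element of $U_{[1,k-1]}$ thus sends $x_j$ to $y_j=x_j+g_j$, where the $g_j\in M_j$ are uniform and independent. We define
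$$\alpha_m=\sup\ \Pr\big(\chi\text{ vanishes on }M_0\cap\F_p[y_1,\dots,y_m]\big),$$
the supremum being over all $k\geq m$, all exponents at most $e$, and all non-zero linear forms $\chi$ on $M_0$. This sequence depends only on $p$ and $e$, and is non-increasing.

\begin{prop}\label{prop:overlap}
Let $I=[0,j]$ and $J=[i,k-1]$ with $0<i\leq j+1<k$. Then
$$\varepsilon(U_I,U_J)^2\leq\alpha_{|I\cap J|+1}+\dots+\alpha_{|I|}.$$
\end{prop}

\begin{proof}
The operators $D_l=P_{[l+1,k-1]}-P_{[l,k-1]}$ are orthogonal projections. Let $v$ be a unit vector in the image of $D_0$, and write $v=\sum v_\chi$ according to the characters of $M_0$. The trivial character does not occur, and $\|v_\chi\|$ is constant on the orbits of $U_{[1,k-1]}$. The group $U_I$ contains $M_0\cap\F_p[x_1,\dots,x_{j+1}]$. In each orbit of non-trivial characters, those that are trivial on this subgroup form a proportion at most $\alpha_{j+1}$. Hence $\|P_ID_0\|^2\leq\alpha_{j+1}$.

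Shifting indices gives $\|P_ID_l\|^2\leq\|P_{[l,j]}D_l\|^2\leq\alpha_{j+1-l}$ for $l<i$. Since $P_J-P_{[0,k-1]}=\sum_{l<i}D_l$ is a projection,
$$\|P_IP_J-P_{[0,k-1]}\|^2=\Big\|\sum_{l<i}P_ID_lP_I\Big\|\leq\sum_{l<i}\alpha_{j+1-l}.\qedhere$$
\end{proof}

To a non-zero form $\chi$ we attach the polynomial $\phi(g)=\chi((x_1+g)^{e_0})$ on $M_1$. It is non-zero by~\eqref{eq:span}. If $\chi$ vanishes on $M_0\cap\F_p[y_1,\dots,y_m]$, then $\phi$ vanishes on $g_1+(M_1\cap\F_p[y_2,\dots,y_m])$. The Schwartz--Zippel lemma and Lemma~\ref{lem:subspace} therefore give
\begin{equation}\label{eq:easy}
\alpha_1\leq\frac ep,\qquad\alpha_{m+1}\leq\frac{4e}{3p}\,\alpha_m .
\end{equation}
This yields no decay when $e$ is close to $p$. The next two propositions do, by exploiting the linear relations between products of elements of $M_1$.

\begin{prop}\label{prop:alpha2}
For all $e<p$ we have $\alpha_2\leq 3/\sqrt p$.
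\end{prop}

\begin{proof}
Put $c=e_1$, and let $\rho$ be the probability that $\phi$ vanishes on $g_1+\F_py_2^c$. It suffices to bound $\rho$. We first treat polynomials in one variable.

\setcounter{step}{0}
\begin{step}
Let $\Phi(g)=\sum_{i=0}^d\psi_i(g^i)$ for $g\in\F_p[y]_{\leq c}$, where $d<p$, each $\psi_i$ is a linear form on $\F_p[y]_{\leq ic}$, and $\psi=\psi_d\neq 0$. For independent uniform $g$ and $t\in\F_p$, the probability that $\Phi$ vanishes on $g+\F_p(y+t)^c$ is at most $4/c$.
\end{step}

Put $D=dc<p^2$, and let $k_t\geq 0$ be minimal with $\psi((y+t)^{D-k_t})\neq 0$. Fix $t$ and put $j=\lceil k_t/c\rceil$. The coefficient of $s^{d-j}$ in $\Phi(g+s(y+t)^c)$ is a polynomial in $g$ of degree at most $j$. Its part of degree $j$ is $\binom dj\psi(g^j(y+t)^{(d-j)c})$. This is non-zero, because the powers $g^j$ span $\F_p[y]_{\leq jc}$. Given $t$, our probability is thus at most $j/p\leq k_t/(cp)+1/p$. As $c<p$, it remains to show that $\sum_tk_t\leq 3p^2$.

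Choose $0\leq r\leq\min(D,p-1)$ such that $h\mapsto\psi(y^rh(y^p))$ is non-zero on the polynomials $h$ of degree at most $D'=\lfloor(D-r)/p\rfloor$. Since $D'<p$, the polynomial $R(T)=\psi(y^r(y^p+T)^{D'})$ is non-zero. Let $i_t$ be its order of vanishing at $t\in\F_p$. As $y^p+t=(y+t)^p$, we have $\psi(y^r(y+t)^{p(D'-i_t)})\neq 0$. Expanding $y^r$ in powers of $y+t$ shows that $p(D'-i_t)\leq D-k_t$. Since $pD'>D-2p$, we get $k_t<(i_t+2)p$. The claim follows from $\sum_ti_t\leq D'<p$.

\begin{step}
We have $\rho\leq 4/c+2/p$.
\end{step}

Choose $g',h\in M_2$, $g''\in M_1$, $g\in\F_p[y]_{\leq c}$ and $t\in\F_p$ uniformly and independently. Put $z=x_2+g'$, let $W$ be the span of the $z^ih^{c-i}$, and let $w\in W$ be the image of $g$ under $y^i\mapsto z^ih^{c-i}$. We may take $g_2=g'+th$ and $g_1=g''+w$.

If a non-zero form $\ell$ on $M_1$ vanishes on $W$, then the non-zero polynomial $\ell((x_2+\cdot)^c)$ vanishes on $g'+\F_ph$. By Lemma~\ref{lem:subspace} this has probability at most $4/(3p)$. By the same lemma, $\phi$ vanishes on $g''+W$ with probability at most $16/(9p)$. For the other values of $(g',h,g'')$, the binomial formula shows that $g\mapsto\phi(g''+w)$ has the form considered in Step~1. Moreover $y_2^c$ is the image of $(y+t)^c$. This proves the step.

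\medskip
Lemma~\ref{lem:subspace}, with $\beta=c/p$, also gives $\rho\leq 4c/(3p)$. Hence $\rho\leq 4/\sqrt{3p}+2/p$. This is at most $3/\sqrt p$ for $p\geq 9$, and for smaller $p$ there is nothing to prove.
\end{proof}

\begin{prop}\label{prop:decay}
For all $e<p$ we have $\sum_m\alpha_m<\infty$.
\end{prop}

\begin{proof}
Put $\lambda=1-1/p$. Let $\omega=y_1^{a_1}\cdots y_k^{a_k}$ be the lexicographically largest monomial in the $y_j$ of weight $w_0$ with $\chi(\omega)\neq 0$. Define $d_0=1$ and $d_j=e_{j-1}d_{j-1}-a_j$, so that $y_{j+1}^{a_{j+1}}\cdots y_k^{a_k}$ has weight $d_jw_j$. Put $d_j=0$ for $j>k$. The form $\chi_j(h)=\chi(y_1^{a_1}\cdots y_j^{a_j}h)$ is non-zero on $M_j^{d_j}$.

The monomials in $y_{j+1},\dots,y_k$ of weight $dw_j$ form a basis of $M_j^d$. So $a_j$ is the largest $a$ such that $\chi_{j-1}$ is non-zero on $y_j^aM_j^{e_{j-1}d_{j-1}-a}$. In particular $a_j$, $d_j$ and $\chi_j$ depend only on $g_1,\dots,g_j$.

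Let $\beta_m$ be the supremum of $\Pr(d_m\geq 1)$ over all data. Then $\beta_m$ is non-increasing and $\alpha_m\leq\beta_m$. Moreover $\Pr(d_1\geq1)=\Pr(\phi(g_1)=0)\leq\lambda$. We now estimate the probability of the event $\mathcal B_\ell=\{d_1,\dots,d_\ell\geq 2\}$.

\setcounter{step}{0}
\begin{step}
The probability that $\mathcal B_\ell$ holds and at least $3\ell/4$ of $a_1,\dots,a_\ell$ vanish is at most $\exp(-\ell/8)$.
\end{step}

Fix $g_1,\dots,g_{j-1}$ with $D=e_{j-1}d_{j-1}\geq 1$. If $\chi_{j-1}$ vanishes on $M_j^D$, then $a_j>0$. Otherwise choose $h\in M_j^{D-1}$ with $\chi_{j-1}(hM_j)\neq 0$. Then $a_j=0$ forces $\chi_{j-1}((x_j+g_j)h)=0$, which has probability $1/p\leq 1/2$. The Azuma--Hoeffding inequality gives the claim.

\begin{step}
On $\mathcal B_\ell$, the rank of the pairing $(g,h)\mapsto\chi_1(gh)$ on $M_1\times M_1^{d_1-1}$ is at least the number of non-zero terms among $a_1,\dots,a_\ell$.
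\end{step}

Put $\omega'=y_2^{a_2}\cdots y_k^{a_k}$, and let $\mu_1>\dots>\mu_r$ be its monomial divisors of weight $w_1$. By maximality of $\omega$, the matrix with entries $\chi_1(\mu_i\cdot\omega'/\mu_{i'})$ is triangular with non-zero diagonal. So the rank is at least $r$.

These divisors correspond to the decompositions $d_j=d'_j+d''_j$ into non-negative integers, for $1\leq j\leq k$, such that
$$d'_1=1,\qquad d'_j\leq e_{j-1}d'_{j-1},\qquad d''_j\leq e_{j-1}d''_{j-1}\qquad(j\geq 2).$$
The exponent of $y_j$ in the divisor is $e_{j-1}d'_{j-1}-d'_j$. The two upper bounds add up to $d_j+a_j$, so a partial solution can always be continued. If $d'_{j-1},d''_{j-1}>0$ and $d_j\geq 2$, it can be continued with $d'_j,d''_j>0$. If in addition $a_j>0$, there are at least two choices for $d'_j$. Follow a solution that stays positive for $j\leq\ell$. Branching off from it gives $r\geq 1+\#\{2\leq j\leq\ell : a_j>0\}$.

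\begin{step}
We have $\Pr(\mathcal B_\ell)\leq\eta_\ell:=\exp(-\ell/8)+p\lambda^{\ell/4}$.
\end{step}

Fix $2\leq d\leq e_0$. The polynomials $g\mapsto\chi((x_1+g)^{e_0-d+1}h)$ on $M_1$, for $h\in M_1^{d-1}$, have degree less than $p$. If $d_1=d$, they all vanish at $g_1$, and their differentials there are $g\mapsto(e_0-d+1)\chi_1(gh)$. By Lemma~\ref{lem:rank}, the probability that $d_1=d$ and that the pairing has rank at least $\ell/4$ is at most $\lambda^{\ell/4}$. Now sum over $d$ and use Steps 1 and~2.

\begin{step}
End of the proof.
\end{step}

Let $m\geq\ell$. If $d_m\geq 1$ and $\mathcal B_\ell$ fails, then the first $T\geq1$ with $d_T\leq 1$ satisfies $T\leq\ell$ and $d_T=1$. The latter event implies $d_1\geq 1$, so it has probability at most $\lambda$. Given $g_1,\dots,g_T$, the process then starts afresh from the non-zero form $\chi_T$ on $M_T$. Hence $\beta_m\leq\eta_\ell+\lambda\beta_{m-\ell}$. By iteration $\beta_{\ell^2}\leq p\eta_\ell+\lambda^\ell$, and so $\sum_m\beta_m\leq\sum_\ell(2\ell+1)\beta_{\ell^2}<\infty$.
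\end{proof}

\section{Kazhdan groups of rank at least four}

We return to $G$, and use the notation $U_I$, $P_I$ for proper cyclic intervals $I$. Theorem~\ref{thm:T} will follow from three criteria.

\begin{prop}\label{prop:criteria}
Let $p>e$. The group $G$ has property (T) in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $n\geq 3m+3$ and $\sum_{i>m}\alpha_i<1/4$ for some $m\geq1$;
\item $n\geq 5$ and $\sqrt{\alpha_2}<1/24$;
\item $n=4$ and $4\sqrt{\alpha_2}<1-\alpha_1-\alpha_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose three indices separated by three gaps of at least $m$ indices each. Let $I_1,I_2,I_3$ be the intervals formed by one of the three indices and its two adjacent gaps. Any two of them overlap in one gap, and their union is a proper interval. By Proposition~\ref{prop:overlap} we have $\varepsilon(U_{I_r},U_{I_s})<1/2$ for $r\neq s$, so the criterion for three subgroups applies.

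\medskip
(ii) Put $\theta=\sqrt{\alpha_2}$. In a unitary representation of $G$, set $h_i=1-P_{[i,i+1]}$ and $H=\sum_ih_i$, and write $\{a,b\}=ab+ba$. If $i$ and $j$ are at cyclic distance at least $3$, then $h_i$ and $h_j$ commute, so $\{h_i,h_j\}\geq 0$. As $n\geq 5$, it follows that $H^2\geq\sum_iL_i$, where
$$L_i=\tfrac13(h_{i-1}+h_i+h_{i+1})+\tfrac12\{h_{i-1}+h_{i+1},h_i\}+\{h_{i-1},h_{i+1}\}.$$
With $S=h_{i-1}+h_{i+1}$ and $P=1-h_i$, this reads
$$L_i=S^2-\tfrac12\{S,P\}+\tfrac13(S+1-P).$$

The operator $L_i$ kills the vectors fixed by $U_{[i-1,i+2]}$. We work on their orthogonal complement, and take a unit vector $v$ there. Put $Q=P_{[i-1,i+1]}$ and $Q'=P_{[i,i+2]}$, so that $Q,Q'\leq P$. Proposition~\ref{prop:overlap} gives
$$\|PS-(2P-Q-Q')\|\leq 2\theta,\qquad\|Q+Q'\|\leq 1+\|QQ'\|\leq 1+\theta .$$
Hence $a=\|PSv\|$ and $b=\|Pv\|$ satisfy $a\geq b-3\theta$. Using $S\geq S^2/2$ and $b\leq 1$, we find
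$$\langle L_iv,v\rangle\geq a(a-b)+\tfrac13\big(\tfrac12a^2+1-b^2\big)\geq-3\theta+\tfrac13\big(1-\tfrac12b^2-3\theta\big)\geq\tfrac16-4\theta .$$
With $\kappa=\frac16-4\theta>0$ we obtain $L_i\geq\kappa(1-P_{[i-1,i+2]})\geq\kappa h_i$, whence $H^2\geq\kappa H$. The kernel of $H$ is the space of $G$-fixed vectors. If it is zero, then $H\geq\kappa$, and there are no almost invariant vectors.

\medskip
(iii) Put $s=1-\alpha_1-\alpha_2$. Let $V$ be a representation without non-zero fixed vectors, and put $P_i=P_{[i+1,i+3]}$ for $i\in\Z/4\Z$. Define $D\colon\bigoplus_iP_iV\to V^4$ by $(D\xi)_i=z_i:=\xi_{i+1}-\xi_i$. Then $D$ is injective, $(D^*D\xi)_i=P_i(z_{i-1}-z_i)$, and $z_i$ is fixed by $\tau_{i+2}$ and $\tau_{i+3}$. The vector $\delta=z_0+z_2=-(z_1+z_3)$ satisfies
\begin{equation}\label{eq:quad}
\|\delta\|^2=-\sum_i\mathrm{Re}\langle z_{i-1},z_i\rangle .
\end{equation}

The vector $z_i$ is within $\|\delta\|$ of the $\tau_{i+1}$-fixed vector $-z_{i+2}$. Likewise $z_{i-1}$ is within $\|\delta\|$ of the $\tau_{i+3}$-fixed vector $-z_{i+1}$. By Proposition~\ref{prop:overlap} with empty overlap, $(1-P_i)z_i$ and $(1-P_i)z_{i-1}$ both have squared norm at most $\|\delta\|^2/s$. By the same proposition, their inner product is at most $\sqrt{\alpha_2}\,\|\delta\|^2/s$ in absolute value. Moreover
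$$-2\,\mathrm{Re}\langle P_iz_{i-1},P_iz_i\rangle\leq\|P_i(z_{i-1}-z_i)\|^2-\|P_iz_i\|^2 .$$
Inserting these estimates in~\eqref{eq:quad} gives
$$\Big(1-\frac{4\sqrt{\alpha_2}}s\Big)\|\delta\|^2+\frac12\sum_i\|P_iz_i\|^2\leq\frac12\|D^*D\xi\|^2 .$$
Since $\|D\xi\|^2\leq\sum_i\|P_iz_i\|^2+4\|\delta\|^2/s$, we get $(D^*D)^2\geq\kappa D^*D$ for some $\kappa>0$. By injectivity $D^*D\geq\kappa$. Taking $\xi_i=P_iv$ shows that $V$ has no almost invariant vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
If $p>3\cdot10^6>1728^2$, then $\alpha_2<24^{-2}$ by Proposition~\ref{prop:alpha2}. This proves (ii). For each of the finitely many pairs $e<p\leq 3\cdot 10^6$, Proposition~\ref{prop:decay} provides an $m$ as in Proposition~\ref{prop:criteria}(i). Together with (ii), this proves (i). In case (iii) we have $p^{1/4}>8$, so
$$4\sqrt{\alpha_2}+\alpha_2\leq 4\sqrt3\,p^{-1/4}+3p^{-1/2}<8p^{-1/4}\leq 1-e/p\leq 1-\alpha_1 .\qedhere$$
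\end{proof}

\begin{remark}\label{rem:explicit}
If $e/p\leq\lambda<3/4$, then \eqref{eq:easy} gives $\sum_{i>m}\alpha_i\leq\lambda(4\lambda/3)^m/(1-4\lambda/3)$. This is less than $1/4$ for $(\lambda,m)=(1/3,2)$ and $(1/2,5)$, which yields the examples following Theorem~\ref{thm:T}.
\end{remark}

\section{Triangle groups as quotients in rank three}

For $c<p$, let $\Gamma_c=\F_p[y]_{\leq c}\rtimes\langle b\rangle$, where $b$ has order $p$ and acts by $y\mapsto y+1$. It is generated by $a=y^c$ and $b$. For $\mathbf c=(c_1,c_2,c_3)$, let $\Delta_{\mathbf c}$ be the quotient of the free product of the groups $\Gamma_{c_i}=\langle a_i,b_i\rangle$ by the relations $b_i=a_{i+1}$, with indices modulo $3$. The aim of this section is the following.

\begin{thm}\label{thm:quotient}
Let $n=3$ and $3\leq e_i<p$, and put $c_i=e_i-1$. Then $\tau_i\mapsto a_i$ defines a surjective homomorphism $G\to\Delta_{\mathbf c}$.
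\end{thm}

\subsection{A degree inequality}

Give $x_1,x_2,x_3$ real degrees in $[1,2)$ that are linearly independent over $\Q$. Distinct monomials then have distinct degrees. Given $f,g\in\F_p[x_1,x_2,x_3]$, the \textbf{virtual degree} $\vdeg\phi$ of $\phi\in\F_p[X,Y]$ is its degree when $X$ and $Y$ have the degrees of $f$ and $g$. We say that $\phi$ \textbf{cancels} if $\deg\phi(f,g)<\vdeg\phi$.

In characteristic $0$, the next lemma is a standard consequence of the inequality of Shestakov and Umirbaev \cite{SU,Lam}; compare \cite{Kur} for positive characteristic. The proof below follows the usual comparison between $F$-purity and log discrepancies~\cite{HW}.

\begin{lem}\label{lem:SU}
Assume that $df\wedge dg\neq0$ and that neither of $\deg f$, $\deg g$ is an integer multiple of the other. If $\phi$ cancels, then $\deg f=a\delta$ and $\deg g=b\delta$ for coprime integers $a,b\geq 2$ and some $\delta>0$, and
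$$\deg\phi(f,g)>(ab-a-b)\delta .$$
\end{lem}

\begin{proof}
Let $\xi\in(\F_p^*)^2$ be the pair of leading coefficients of $f$ and $g$. A polynomial $\theta$ cancels if and only if its part $\bar\theta$ of top virtual degree vanishes at $\xi$. So $\bar\phi$ has at least two monomials, which yields $a,b,\delta$, and $\bar\phi=X^uY^vR(X^b/Y^a)$ for a polynomial $R$ and some $u,v\geq0$. The differential of $X^b/Y^a$ is non-zero at $\xi$. Hence the order of vanishing $m\geq 1$ of $\bar\phi$ at $\xi$ is at most the degree of $R$, and $\vdeg\phi\geq mab\delta$.

Let $q=p^s$ and $r=\lfloor(q-1)/m\rfloor$, and write $\phi^r=\sum_{0\leq i,j<q}X^iY^j\theta_{ij}^q$. Then $\bar\phi^r$ is the sum of the $X^iY^j\bar\theta_{ij}^q$ of virtual degree $r\vdeg\phi$. As $mr<q$, one of these has $\bar\theta_{ij}(\xi)\neq0$. For $\theta=\theta_{ij}$ we get
\begin{equation}\label{eq:theta}
q\deg\theta(f,g)=r\vdeg\phi-i\deg f-j\deg g .
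\end{equation}

Define the degree of a form $\sum_{k<l} h_{kl}\frac{dx_k}{x_k}\wedge\frac{dx_l}{x_l}$ as $\max\deg h_{kl}$. Then $D=\deg(df\wedge dg)>0$. The Cartier operator $C$ on closed polynomial forms commutes with pull-backs \cite[\S7]{Katz}. In this logarithmic basis it discards the monomials that are not $p$-th powers and takes the $p$-th root of the others. Thus $\deg C\omega\leq(\deg\omega)/p$. Pulling back the identity
$$C^s(X^{q-1-i}Y^{q-1-j}\phi^r\,dX\wedge dY)=\theta\,dX\wedge dY$$
along $(f,g)$ gives
$$q(\deg\theta(f,g)+D)\leq(q-1-i)\deg f+(q-1-j)\deg g+r\deg\phi(f,g)+D .$$
By~\eqref{eq:theta}, this says $r(\vdeg\phi-\deg\phi(f,g))\leq(q-1)((a+b)\delta-D)$. Letting $q\to\infty$ we obtain $\deg\phi(f,g)\geq m((ab-a-b)\delta+D)$. Finally $ab-a-b>0$.
\end{proof}

\subsection{Relations between graded transvections}

As in \cite[\S6]{CK}, grade the polynomial ring by $\Z/N\Z$, where $N=E-1$, giving $x_i$ the class $|x_i|=e_i\cdots e_n$. These classes are units, and $|x_i|=e_i|x_{i+1}|$ for all $i$ modulo $n$.

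Now let $n=3$ and $e_i\geq 3$, so that $N\geq 9e_i-1$. For $\{i,j,k\}=\{1,2,3\}$, let $A_i$ be the group of transvections $x_i\mapsto x_i+\phi(x_j,x_k)$ with $\phi$ homogeneous of class $|x_i|$. Such a $\phi$ has no constant or linear term. Let $A_{ij}\leq A_i$ be the subgroup where $\phi$ involves only $x_j$. Put $T_{ijk}=A_i\rtimes A_{jk}$ and $\mathcal T=\langle A_1,A_2,A_3\rangle$. Thus $G\leq\mathcal T$.

\begin{prop}\label{prop:relations}
Every relation between elements of $A_1\cup A_2\cup A_3$ is a consequence of relations that hold in the six groups $T_{ijk}$.
\end{prop}

\begin{proof}
Write $F\in\mathcal T$ as the triple of the $f_i=F(x_i)$. Put $d_i=\deg f_i$, and call $d_1+d_2+d_3$ the \textbf{height} of $F$. Right multiplication by a non-trivial element of $A_i$ is a \textbf{move} $f_i\mapsto f_i+\phi(f_j,f_k)$. Lemma~\ref{lem:SU} can be used for any two entries, because the Jacobian of $F$ is non-zero.

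Suppose that $d_i/d_{i+1}=a/b$ in lowest terms. Comparing the classes of the leading monomials gives $be_i\equiv a$ modulo $N$. If $a,b\leq 8$, this forces $a=be_i$. Consequently:
\begin{equation}\label{eq:ratio}
\begin{gathered}
\text{the $d_i$ are distinct, and if $d_i/d_j=a/b$}\\
\text{with $a,b\geq2$ coprime, then $\max(a,b)\geq 9$.}
\end{gathered}
\end{equation}

In the graph of moves, fill in every closed path contained in a coset of some $T_{ijk}$. We must show that the resulting complex is simply connected. Consider two moves from $F$ to $F'$ and $F''$, neither increasing the height. Call them \textbf{linked} if the path $F',F,F''$ is homotopic to a path whose interior vertices are all lower than $F$. We claim that they are linked whenever one of them decreases the height.

The claim implies the proposition. Indeed, every move from the identity increases the height. So it applies at the first highest vertex of a non-constant loop based at the identity. As the set of heights is well ordered, we can induct on the maximal height and the number of times it is attained.

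To prove the claim, note that two moves linked to a common decreasing move are linked to each other. We also have two basic cases.
\begin{enumerate}[label=(\alph*)]
\item Two moves changing the same entry are linked.
\item Suppose that two moves change different entries, that one of them does not involve the entry changed by the other, and that at least one is decreasing. Then they are linked, through the triple in which both entries have been changed. Indeed, the four triples lie in a coset of some $T_{ijk}$.
\end{enumerate}
We may thus assume that the moves are $f_i\mapsto f_i+\phi(f_j,f_k)$ and $f_j\mapsto f_j+\psi(f_i,f_k)$, where $\phi$ involves $f_j$ and $\psi$ involves $f_i$. From now on we only use $\deg\phi(f_j,f_k)\leq d_i$ and $\deg\psi(f_i,f_k)\leq d_j$, so $i$ and $j$ play symmetric roles. Whenever $d_u=md_v$ with $m$ an integer and $u\neq v$, there is a decreasing move $\rho_{uv}\colon f_u\mapsto f_u-tf_v^m$. It respects the grading because the leading monomials agree.

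\smallskip\noindent\emph{Case 1: $d_i$ or $d_j$ is a multiple of $d_k$.} Then $\rho_{ik}$ or $\rho_{jk}$ is linked to both moves, by (a) and (b).

\smallskip\noindent\emph{Case 2: Case 1 fails, and $d_k$ is a multiple of $d_i$ or $d_j$}, say of $d_i$. By (b), $\rho_{ki}$ is linked to the $\psi$-move. It is also linked to the $\phi$-move if $\phi$ does not involve $f_k$. The same holds if $d_k$ is a multiple of $d_j$, by way of $\rho_{kj}$. Otherwise $\phi$ cancels, as $d_k>d_i$, and Lemma~\ref{lem:SU} applies to $f_j,f_k$. By~\eqref{eq:ratio} we have $ab-a-b\geq\max(a,b)-2\geq\frac79\max(a,b)$. So $d_i>\frac79d_k\geq\frac{14}9d_i$, which is absurd.

\smallskip\noindent\emph{Case 3: Cases 1 and 2 fail.} We show that this cannot happen. Say $d_i>d_j$. Then $\psi$ cancels, so $d_i=a\delta$, $d_k=b\delta$ and $a\delta>d_j>(ab-a-b)\delta$. Hence $(a-1)(b-2)<2$. By~\eqref{eq:ratio}, $b=2$ and $a\geq 9$ is odd. Thus
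$$d_k=2\delta<(a-2)\delta<d_j<a\delta=d_i .$$
As $\phi$ has no linear term, $\vdeg\phi\geq d_j+d_k>d_i$, so $\phi$ cancels too. Write $d_j/d_k=a'/b'$ as in Lemma~\ref{lem:SU}. If $b'=2$, then $a'$ is an odd integer strictly between $a-2$ and $a$. If $b'\geq 3$, then $d_i>2d_j-d_k>(2a-6)\delta>d_i$. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Consider an element $x_i\mapsto x_i+\phi(x_{i+1},x_{i+2})$ of $A_i$, and give $x_{i+1},x_{i+2}$ the weights $e_{i+1},1$. The monomials of $\phi$ have weight congruent to $e_ie_{i+1}$ modulo $N$, hence at least $e_ie_{i+1}$. Let $\phi_0$ be the part of weight exactly $e_ie_{i+1}$. We send our element to
$$\frac1{e_i}\frac{d}{dy}\phi_0(y,1)\in\F_p[y]_{\leq c_i}\leq\Gamma_{c_i}.$$
This defines a homomorphism $A_i\to\Delta_{\mathbf c}$. It maps $\tau_i$ to $a_i$ and kills $A_{i,i+2}$. By Proposition~\ref{prop:relations}, it remains to check compatibility with the conjugation actions of $A_{i+1,i+2}$ and $A_{i+2,i+1}$ on $A_i$.

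An element of $A_{i+1,i+2}$ adds to $x_{i+1}$ a term $tx_{i+2}^{e_{i+1}}$ and terms of higher weight. It replaces $\phi_0(y,1)$ by $\phi_0(y+t,1)$, and its image is $a_{i+1}^t=b_i^t$. An element of $A_{i+2,i+1}$ adds to $x_{i+2}$ only terms of higher weight. It leaves $\phi_0$ unchanged, and its image is trivial. We thus get a homomorphism $\mathcal T\to\Delta_{\mathbf c}$, which we restrict to $G$.
\end{proof}

\section{Constructing actions without fixed points}

In view of Theorem~\ref{thm:quotient}, the following result implies Theorem~\ref{thm:notT}.

\begin{thm}\label{thm:triangle}
Let $2\leq c_i<p$ and $\sum_i\arccos\sqrt{(c_i-1)/(p-1)}\leq\pi$. Then $\Delta=\Delta_{\mathbf c}$ acts by affine isometries on a real Hilbert space without a fixed point. In particular it does not have property (T).
\end{thm}

\subsection{The complex and its spheres}

The coset graph of $\Gamma_c$ with respect to $\langle b\rangle$ and $\langle a\rangle$ is an incidence graph. Its \textbf{points} are the elements of $\F_p[y]_{\leq c}$. Its \textbf{lines} are the affine lines with direction $(y+t)^c$ for some $t\in\F_p$. For $2\leq c<p$ any three of these directions are independent, so the girth is at least $8$.

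By the Gersten--Stallings theorem \cite[Ch.~II.12]{BH}, the group $\Delta$ acts on a simply connected $2$-dimensional simplicial complex $\mathcal X$ with these graphs as links, and with a triangle as strict fundamental domain. For adjacent vertices, $u$ is a point of $\lk(v)$ if and only if $v$ is a line of $\lk(u)$. Let $\St(\sigma)$ be the vertex set of the closed star of a simplex $\sigma$. For a set $A$ of vertices put $\St[A]=\bigcup_{u\in A}\St(u)$.

Fix a vertex $o$, and let $B_r$ and $S_r$ be the combinatorial balls and spheres around it. The complex $\mathcal X$ is systolic. Hence it is flag, and it satisfies the projection lemma \cite[\S7]{JS}: for each simplex in $S_{r+1}$, the vertices of $B_r$ adjacent to all its vertices form a non-empty simplex. For a vertex $v\in S_{r+1}$, denote this simplex by $\sigma_v$. Applying the lemma to edges shows that
\begin{equation}\label{eq:nbhd}
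\lk(v)\cap B_{r+1}\text{ is the $1$-neighbourhood of $\sigma_v$ in }\lk(v).
\end{equation}
We say that $v$ has \textbf{kind} $1$, $2$ or $3$ according to whether $\sigma_v$ is a line, an edge or a point of $\lk(v)$.

\begin{lem}\label{lem:spheres}
Let $v\in S_{r+1}$.
\begin{enumerate}[label=(\roman*)]
\item A neighbour $v'\in S_{r+1}$ of $v$ has a different kind. If its kind is smaller, then $\sigma_v$ contains a point $P$ of $\lk(v)$, and $v'$ is a line through $P$.
\item If $v$ has kind $3$, it has at most one neighbour of kind $2$ in $S_{r+1}$.
\item If $B_r\subseteq A\subseteq B_{r+1}\setminus\{v\}$, then $\St[A]\cap\St(v)=\bigcup_{u\in A\cap\lk(v)}\St(uv)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\in S_r$. We first show that two distinct vertices of kind $2$ cannot be joined by a path of length at most $2$ in $\lk(u)\cap S_{r+1}$. For $r=0$ there are no such vertices. Otherwise each of them has a neighbour in $\lk(u)\cap B_r$, a connected graph of diameter at most $3$ by~\eqref{eq:nbhd}. Such a path would thus give a cycle of length at most $7$ in $\lk(u)$. Taking $u\in\sigma_v$, this proves (ii).

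For (i), take $u\in\sigma_v\cap\sigma_{v'}$. One of $v,v'$ is a line of $\lk(u)$. It sees $u$ as a point, and has kind $2$ or $3$. The other sees $u$ as a line, and has kind $1$ or $2$. They do not both have kind $2$, and (i) follows with $P=u$.

For (iii), let $w\in\St[A]$ be a neighbour of $v$. If $w\in B_{r+1}$, use~\eqref{eq:nbhd}. Otherwise $w\in S_{r+2}$ is adjacent to some $u\in A$. Then $u$ and $v$ both lie in $\sigma_w$, so $w\in\St(uv)$. The other inclusion is clear.
\end{proof}

\subsection{Embedding a vertex star}

\begin{lem}\label{lem:local}
Let $2\leq c<p$ and $\gamma>0$, with $\gamma^2\leq(c-1)/(p-1)$. There are unit vectors $z_u$ in a Euclidean space, indexed by the points and lines, whose Gram matrix is $\Gamma_c$-invariant and satisfies $\langle z_u,z_{u'}\rangle=\gamma^{d(u,u')}$ whenever $u,u'$ lie in a ball of radius $2$ centred at a point.
\end{lem}

\begin{proof}
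Put $s=\gamma^2$, and choose an integer $1\leq m\leq c-1$ with $m-1\leq(p-1)s\leq m$. Let $Z\subseteq\F_p$ be empty, a uniform $m$-subset, or all of $\F_p$, with respective probabilities
$$(1-s)\frac{m-(p-1)s}m,\qquad s(1-s)\frac{p(p-1)}{m(p-m)},\qquad s\,\frac{(p-1)s-m+1}{p-m}.$$
These add up to $1$. A given element lies in $Z$ with probability $s$, and two given elements with probability $s^2$.

Let $r_0,r_1\in\F_p$ be uniform, independent of each other and of $Z$. The function $t\mapsto(r_0+r_1t)\prod_{z\in Z}(t-z)$ on $\F_p$ is given by a polynomial of degree at most $c$; it is zero if $Z=\F_p$. So it equals $t\mapsto\chi((y+t)^c)$ for a unique linear form $\chi$ on $\F_p[y]_{\leq c}$. The law of $\chi$ is $b$-invariant. The values $\chi((y+t)^c)$ are pairwise independent. Each of them is distributed as the mixture of the constant $0$, with weight $s$, and of the uniform law, with weight $1-s$.

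For a point $P$ put $z_P=\exp(2\pi i\chi(P)/p)$, a vector in the $L^2$-space of $\chi$ with its real inner product. Distinct points of a line have inner product $s$. For a line $L$, let $m_L$ be the mean of the $z_P$ over $P\in L$. Then $\|m_L\|^2=\langle m_L,z_P\rangle=\kappa$ for $P\in L$, where $\kappa=s+(1-s)/p$. Adjoin new orthonormal vectors $\nu_L$ and put
$$z_L=(\gamma/\kappa)\,m_L+\sqrt{1-s/\kappa}\ \nu_L .$$
This is a unit vector, and $\langle z_L,z_P\rangle=\gamma$ for $P\in L$.

Let $L\neq L'$ be lines through $P$, and let $Q\in L$, $Q'\in L'$ differ from $P$. Pairwise independence gives $\langle z_Q,z_{Q'}\rangle=s^2$, $\langle m_L,z_{Q'}\rangle=\kappa s$ and $\langle m_L,m_{L'}\rangle=\kappa^2$. These yield the required values $\gamma^4$, $\gamma^3$ and $\gamma^2$. Invariance is clear from the construction.
\end{proof}

By the hypothesis of Theorem~\ref{thm:triangle}, there is an acute Euclidean triangle whose angles satisfy $\cos^2\theta_i\leq(c_i-1)/(p-1)$. Let $v$ be a vertex of type $i$, and apply Lemma~\ref{lem:local} with $\gamma=\cos\theta_i$. Place $v$ at the origin and each neighbour $u$ on the ray through $z_u$, at the distance given by the corresponding side of the triangle. We call this the \textbf{standard configuration} on $\St(v)$. Here a \textbf{configuration} on a finite set is a map to a Euclidean affine space, considered up to isometry.

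In a configuration, let $H(\sigma)$ be the direction space of the affine hull of $\St(\sigma)$. For a triangle $uvw$, let $h(w,vu)$ be its altitude vector from the side $vu$ to $w$. In the standard configuration on $\St(v)$ this is a multiple of $z_w-\gamma z_u$. Balls of radius $2$ in the link are trees, so Lemma~\ref{lem:local} gives the following.
\begin{enumerate}[label=(M\arabic*)]
\item If $vuu'$ and $vuw$ are distinct triangles, then $h(w,vu)\perp H(vu')$.
\item If $L\neq L'$ are lines through a point $P$ and $Q\in L\setminus\{P\}$, then $h(Q,vL)\perp H(vP)+H(vL')$.
\end{enumerate}
By (M1), the $p$ triangles on an edge $uv$ have pairwise orthogonal altitudes. Hence the standard configurations on $\St(u)$ and $\St(v)$ agree on $\St(uv)$.

\subsection{Gluing}

Two configurations on sets $Y,Y'$ that agree on $Y\cap Y'\neq\varnothing$ have a unique \textbf{orthogonal gluing}. This is the configuration on $Y\cup Y'$ in which the two affine hulls are orthogonal modulo that of $Y\cap Y'$.

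For a real function $f$ on $Y$, let $\mathcal E_Y(f)\in[0,\infty]$ be the least squared norm of the gradient of an affine function inducing $f$. This determines the configuration, since $\|u-u'\|=\sup\{f(u)-f(u') : \mathcal E_Y(f)\leq1\}$. For an orthogonal gluing, splitting the gradient into three orthogonal parts gives
\begin{equation}\label{eq:energy}
\mathcal E_{Y\cup Y'}=\mathcal E_Y+\mathcal E_{Y'}-\mathcal E_{Y\cap Y'},
\end{equation}
where a sum with an infinite term is read as $\infty$. This is the familiar formula for inverse covariances in Gaussian graphical models~\cite{Lau}.

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Start from $A=\{o\}$. Add vertices to $A$ one at a time, sphere by sphere, and within each sphere by increasing kind. In the last sphere we may omit any vertices we like.

\setcounter{step}{0}
\begin{step}
At each addition, the standard configuration on the new star can be glued orthogonally to the configuration on $\St[A]$. Moreover, for all adjacent $u,u'\in A$,
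\begin{equation}\label{eq:inv}
H(u)\ominus H(uu')\perp H(u').
\end{equation}
\end{step}

We argue by induction. When a vertex $v$ is added, let $W(v)\subseteq H(v)$ be the orthogonal complement of the old direction space in the new one. The spaces $W(v)$ are pairwise orthogonal.

Let $v\in S_{r+1}$ be the next vertex. If it has kind $1$, then $A\cap\lk(v)$ is a single vertex $u$ by Lemma~\ref{lem:spheres}. We glue along $\St(uv)$, so $W(v)=H(v)\ominus H(uv)$ and \eqref{eq:inv} persists.

Otherwise, by the same lemma, $A\cap\lk(v)$ consists of a point $P$ and some lines $L_s$ through $P$. We must glue along
$$Y=\St(vP)\cup\bigcup_s\St(vL_s).$$
Put $K_s=H(L_s)\ominus H(PL_s)$. By~\eqref{eq:inv} we have $K_s\perp H(P)$. We claim that the $K_s$ are pairwise orthogonal.

All the $L_s$ but at most one, say $L_0$, are vertices of kind $1$ in $S_{r+1}$. For those, $K_s=W(L_s)$. The vertex $L_0$ either lies in $B_r$, or has kind $2$ in $S_{r+1}$. In the first case $H(L_0)$ is orthogonal to every $W(L_s)$ with $s\neq 0$. In the second case $H(L_0)$ lies in the sum of the direction space of $\St[B_r]$, of $W(L_0)$, and of the $W(w)$ for the neighbours $w\in A\cap S_{r+1}$ of $L_0$ of kind $1$. No $L_s$ is adjacent to $L_0$, so the same conclusion holds. This proves the claim.

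Let $Q\neq P$ be a point of $L_s$. By (M1) in the star of $L_s$, the altitude $h(Q,vL_s)$ lies in $K_s$. It is therefore orthogonal to $H(P)$ and to $H(L_{s'})$ for $s'\neq s$. So the configuration already built on $Y$ arises from $\St(vP)$ by gluing the sets $\St(vL_s)$ orthogonally, one after the other, along the triangles $vPL_s$. By (M1) and (M2) the same is true of the standard configuration on $\St(v)$. The two agree on $Y$, and we can glue.

It remains to check~\eqref{eq:inv} for the new edges. The space $H(v)$ is spanned by $H(vP)$, by $W(v)$ and by the altitudes $h(Q,vL_s)$. The last two are orthogonal to $H(P)$, which settles the edge $vP$. For fixed $s$, the space $H(v)$ is also spanned by $H(vL_s)$, by $W(v)$, by the $h(Q,vL_{s'})$ with $s'\neq s$, and by the $h(L,vP)$ for the lines $L\neq L_s$ through $P$. By (M1) in the star of $P$, the vectors $h(L,vP)$ lie in $H(P)\ominus H(PL_s)$. So all these spanning vectors outside $H(vL_s)$ are orthogonal to $H(L_s)$. This settles the edge $vL_s$.

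\begin{step}
The construction yields a $\Delta$-equivariant map from the vertices of $\mathcal X$ to a Hilbert space.
\end{step}

The description of $Y$ above and \eqref{eq:energy} give, by induction,
$$\mathcal E_{\St[A]}=\sum_{\sigma\subseteq A}(-1)^{\dim\sigma}\mathcal E_{\St(\sigma)},$$
where $\sigma$ runs over the non-empty simplices with vertices in $A$. So the configuration on $\St[A]$ depends only on the set $A$.

For each base vertex $o$, we obtain in the limit a Hilbertian pseudometric on all the vertices. Let $o'$ be adjacent to $o$. The set $B_r(o)\cup B_r(o')$ lies between two consecutive balls around $o$, and also between two consecutive balls around $o'$. Its configuration thus extends both that of $B_r(o)$ and that of $B_r(o')$. Hence the pseudometric does not depend on $o$, and so it is $\Delta$-invariant. The group $\Delta$ then acts by affine isometries on the closed affine hull of the vertices.

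\begin{step}
This action has no fixed point.
\end{step}

Suppose that $\xi$ is fixed, and let $\xi_\sigma$ be its projection to the affine hull of $\St(\sigma)$. Put $v_0=o$, and let $v_1$ be a point of $\lk(o)$. Inductively, let $v_{r+1}$ be a point of $\lk(v_r)$ at distance $3$ from the line $v_{r-1}$. By~\eqref{eq:nbhd}, $v_{r+1}$ lies in $S_{r+1}$ and has no neighbour in $\lk(v_r)\cap B_r$. So it has kind $1$, with $\sigma_{v_{r+1}}=\{v_r\}$.

The vector $\xi_{v_r}-\xi_{v_{r-1}v_r}$ is the projection of $\xi-o$ to $W(v_r)$, so its norm tends to $0$. The types of the $v_r$ rotate cyclically, so by equivariance this norm depends only on $r$ modulo $3$. It therefore vanishes. By equivariance again, $\xi_v-v\in H(vL)$ for every vertex $v$ and every line $L$ of $\lk(v)$.

For distinct lines $L,L'$ through a point $P$, properties (M1) and (M2) give $H(vL)\cap H(vL')=\R(P-v)$. The vectors $P-v$ are not all parallel, so $\xi_v=v$ for all $v$. For an edge $uv$, both $\xi-u$ and $\xi-v$ are then orthogonal to $u-v\neq0$. This is absurd.
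\end{proof}

\section{Constructing alternating quotients}

Let $n\geq 3$ and $p>e\geq 2$, and keep the grading by $\Z/N\Z$, where $N=E-1$. We use the same action as \cite{CK}, and the same supply of transvections. Namely, by \cite[Corollary~6.2]{CK}, for all $i\neq j$ and $R\in\F_p[y]$ the group $G$ contains
\begin{equation}\label{eq:transv}
x_i\mapsto x_i+x_j^{e_i\cdots e_{j-1}}R(x_j^N).
\end{equation}
The difference is that we choose these transvections at random.

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $\ell>N$ be a prime, $q=p^\ell$ and $S=\F_q\setminus\F_p$. For $a\in S$ we have $\F_p(a^N)=\F_q$. So the group $\mu$ of $N$-th roots of unity in $\F_q$ lies in $\F_p$, and has order $\gcd(N,p-1)$.

The group $\Lambda=\mathrm{Gal}(\F_q/\F_p)\times\mu$ acts on $\F_q^n$, with $\zeta\in\mu$ multiplying the $i$-th coordinate by $\zeta^{|x_i|}$. This action commutes with that of $G$. In each coordinate $\Lambda$ acts freely on $S$, and its orbits there are classified by the minimal polynomial of $a^N$. Thus $\Omega=\Lambda\backslash(\F_q^n\setminus\F_p^n)$ has the cardinality stated in the theorem.

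By~\eqref{eq:transv} and the Chinese remainder theorem, $G$ realizes every \textbf{$(i,j)$-move} $a_i\mapsto a_i+h(a_j)$, where $h$ is a $\Lambda$-equivariant map from the $j$-th to the $i$-th coordinate that vanishes on $\F_p$. The values of $h$ can be chosen freely on representatives of the orbits in $S$.

Call four points \textbf{generic} if, in each coordinate, their entries lie in four distinct $\Lambda$-orbits of $S$. Any generic quadruple can be sent to any other, by correcting one coordinate at a time. We claim that for large $\ell$, any four points of $\F_q^n\setminus\F_p^n$ in distinct $\Lambda$-orbits can be made generic.

For $j=1,\dots,n$ in turn, apply an independent uniformly random $(i,j)$-move for each $i\neq j$. Then repeat this whole round once. Say that an $(i,j)$-move \textbf{fails} in either of the following situations.
\begin{enumerate}[label=(\alph*)]
\item One of the four points $a$ has $a_j\in S$, and its new $i$-th entry lies in $\F_p$.
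\item One of the points $a$, and a $\Lambda$-translate $a'$ of another, have distinct entries $a_j,a'_j\in S$, and their new $i$-th entries agree.
\end{enumerate}
Each instance has probability at most $p/q$. This is clear for (a), and for (b) when $a_j,a'_j$ lie in different orbits. If $a'_j=\lambda a_j$ with $1\neq\lambda\in\Lambda$, then (b) prescribes the value of $\lambda h(a_j)-h(a_j)$, and the additive map $\lambda-1$ has its kernel in $\F_p$. The total probability of a failure is thus $O(n^2N\ell p/q)$, which is less than $1$ for large $\ell$.

Suppose that no move fails. An entry in $S$ then stays in $S$, and after the first round all entries lie in $S$. In the second round, two points $a,a'$ as in (b) that differ in some coordinate keep differing there. Once that coordinate has served as $j$, they differ in all coordinates. This proves the claim.

So $G$ is $4$-transitive on $\Omega$. By the classification of finite simple groups, a $4$-transitive group of degree at least $25$ contains the alternating group \cite[Theorem~4.11]{Cam}. As $G$ is generated by elements of odd order $p$, its image is $\Alt(\Omega)$.
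\end{proof}

\end{document}
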